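\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathbf d}

\title{Torsion and Flatness on Moduli Spaces of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryant's exotic connections live on moduli spaces $\Y$ of rational contact curves in a contact threefold. Chi and Schwachh\"ofer proved that the natural $G$-structure on the surrounding moduli space $\Z$ of all rational curves is torsion free exactly when $\Y$ is flat, and that $\Z$ is then flat too.

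We give a short proof of this theorem from Cartan's lemma and the first Bianchi identity. It needs neither the Clebsch--Gordan formula nor the structure theory of connections with exotic holonomy.
\end{abstract}

\maketitle

\section{Introduction}

The first irreducible holonomies of torsion free connections found to be missing from Berger's list \cite{Ber} were those of Bryant \cite{Br}, who also gave a twistor description of them. Let $\W$ be a complex threefold with contact line bundle $L\subseteq T^*\W$, and let $C\subseteq\W$ be an imbedded rational contact curve on which $L$ has degree $-3$. The contact curves near $C$ form a fourfold $\Y$ with a torsion free $G_3$-connection. This fourfold lies in the sixfold $\Z$ of all curves near $C$, which has a natural $G_{1,2}$-structure.

Let us describe the two groups in the form in which we shall use them. Fix an affine coordinate $x$ on $\PP$, and write a prime for $\partial/\partial x$. Then $\V_n:=H^0(\OO(n))$ is the space of polynomials in $x$ of degree at most $n$, and
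\[
\V_{1,2}:=H^0(\OO(2)\oplus\OO(2))=\C^2\otimes\V_2 .
\]
The groups $G_3\subseteq Gl(\V_3)$ and $G_{1,2}\subseteq Gl(\V_{1,2})$ are induced by the automorphisms of the bundles $\OO(3)$ and $\OO(2)\oplus\OO(2)$ which cover M\"obius transformations. A vector field $w\,\partial_x$ on $\PP$, with $w\in\V_2$, acts by
\[
w\cdot p:=wp'-\tfrac32w'p\quad(p\in\V_3),\qquad
w\cdot X:=wX'-w'X\quad(X\in\V_{1,2}).
\]
The Lie algebra of $G_3$ consists of the maps $p\mapsto\tau p+w\cdot p$ with $\tau\in\C$. That of $G_{1,2}$ consists of the maps $X\mapsto AX+w\cdot X$ with $A\in\mathfrak{gl}(2,\C)$.

Bryant conjectured that the structure on $\Z$ is torsion free. Chi and Schwachh\"ofer disproved this with the following theorem, whose proof is the subject of this paper. We regard $\Y$ and $\Z$ as germs at $C$.

\begin{theorem}\label{main}
For $\W$, $C$, $\Y$ and $\Z$ as above, the following are equivalent.
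\begin{enumerate}
\item The $G_{1,2}$-structure on $\Z$ is torsion free.
\item The $G_3$-connection on $\Y$ is flat.
\item There is a biholomorphism of a neighborhood of $C$ in $\W$ onto an open subset of the total space of $\OO(2)\oplus\OO(2)$ which takes $C$ to the zero section.
\item The $G_{1,2}$-structure on $\Z$ admits a flat torsion free connection.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is the main result, Theorem 0.1, of \cite{CS}. Condition (4) appears in \S5 of that paper, and (3) is our route from (2) to (4).

The proof in \cite{CS} constructs a class of special connections on $\Z$ and finds their torsion from an explicit Clebsch--Gordan decomposition of the Spencer map. It then computes all curvature tensors of torsion free $G_{1,2}$-connections, together with their derivatives, and deduces from (1) that $\Z$ is locally symmetric. Finally, it analyzes restrictions to $\Y$, and uses the fact that a locally symmetric torsion free connection with holonomy in $G_3\cap Sl(\V_3)$ is flat. The curvature computation has since been placed in a general framework \cite{CMS}, \cite{CaS}, but we know of no other proof of the theorem.

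We keep two ideas of \cite[\S5]{CS}: the curves through a point of $\W$ impose an integrability condition on the curvature, and the connection on $\Z$ should be restricted to $\Y$. The simplification comes from two observations. First, for a connection which is already known to be torsion free, both steps follow directly from the first structure equation. Hence the intrinsic torsion need not be computed. Second, the flatness of $\Y$ can be tested on a single one-parameter family of tangent planes. On these planes the curvature is found by comparing a few coefficients of polynomials, so the space of curvature tensors need not be computed either.

We use no result of \cite{CS}, and we do not treat its other theorems. From \cite{Br} and \cite{K} we take only the facts which are needed to state Theorem \ref{main}.

\smallskip
In \S1, we recall these facts and write down the structure equations.

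\smallskip
In \S2, we show that a torsion free $G_{1,2}$-connection on $\Z$ restricts to Bryant's connection on $\Y$, and we identify $\W$ near $C$ when $\Y$ is flat.

\smallskip
In \S3, we prove that certain components of the curvature of $\Z$ vanish.

\smallskip
In \S4, we deduce Theorem \ref{main}.

\section{$G$-structures on moduli spaces of rational curves}

All maps, forms and connections are holomorphic, and we shrink $\Y$ and $\Z$ whenever this is convenient. The curve corresponding to $t\in\Z$ is denoted by $C_t$, and its normal bundle by $N_t$.

By \cite{Br}, the normal bundle of $C$ is $\OO(2)\oplus\OO(2)$. This bundle is rigid and has vanishing $H^1$. Hence $N_t\cong\OO(2)\oplus\OO(2)$ for all $t$, and Kodaira's theorem \cite{K} applies. It says that $\Z$ is smooth, that every family of deformations of $C$ is locally induced by a map to $\Z$, and that the natural map $T_t\Z\to H^0(N_t)$ is an isomorphism.

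Choose a map
\[
\mu:\Z\times\PP\longrightarrow\W
\]
such that $\mu(t,\cdot)$ is a biholomorphism onto $C_t$. Choose also isomorphisms $\mu(t,\cdot)^*N_t\cong\OO(2)\oplus\OO(2)$ depending holomorphically on $t$. For $\xi\in T_t\Z$, let $\theta(\xi)\in\V_{1,2}$ be the normal component of the vector field $\mu_*\xi$ along $C_t$. The coframes $\theta$ obtained in this way are, by definition, the local sections of the \emph{$G_{1,2}$-structure} on $\Z$.

For $t\in\Y$, choose in the same manner isomorphisms $\mu(t,\cdot)^*L^*\cong\OO(3)$. For $\xi\in T_t\Y$, let $\vt(\xi)\in\V_3$ be the image of $\mu_*\xi$ under $T\W\to L^*$.

\begin{proposition}[\cite{Br}]\label{bryant}
$\Y$ is a four dimensional submanifold of $\Z$. The forms $\vt$ obtained from all such choices are the local sections of a $G_3$-structure on $\Y$, and this structure has exactly one torsion free connection.
\end{proposition}

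This is the $G_3$-connection of Theorem \ref{main}.

Relative to $\theta$, a $G_{1,2}$-connection is a pair $(\varphi,w)$ of 1-forms on $\Z$ with values in $\mathfrak{gl}(2,\C)$ and $\V_2$ respectively. It is torsion free if
\begin{equation}\label{first}
d\theta+\varphi\wedge\theta+w\wedge\theta'-w'\wedge\theta=0,
\end{equation}
and the $G_{1,2}$-structure is called torsion free if such a connection exists. The curvature is the pair $(\Phi,\rho)$ given by
\[
\Phi=d\varphi+\varphi\wedge\varphi,\qquad \rho=dw+w\wedge w'.
\]
We use $\theta$ to identify each tangent space of $\Z$ with $\V_{1,2}$. Then $\Phi(X,Y)$ is a $2\times2$ matrix and $\rho(X,Y)\in\V_2$. The first Bianchi identity of a torsion free connection becomes the identity of polynomials
\begin{equation}\label{bianchi}
\sum_{\text{cyclic}}\Big(\Phi(X_1,X_2)\,X_3+\rho(X_1,X_2)\,X_3'-\rho(X_1,X_2)'\,X_3\Big)=0 .
\end{equation}

Likewise, relative to $\vt$, a $G_3$-connection is a pair $(\tau,w)$ of 1-forms on $\Y$ with values in $\C$ and $\V_2$. Its curvature is $(d\tau,\,dw+w\wedge w')$, and its torsion is
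\begin{equation}\label{torsionY}
\Theta=d\vt+\tau\wedge\vt+w\wedge\vt'-\tfrac32w'\wedge\vt .
\end{equation}

A subscript $i$ on $w$, $\rho$ or $\vt$ denotes the coefficient of $x^i$. A polynomial-valued form on $\Z$ or $\Y$ can also be read as a form on $\Z\times\C$ or $\Y\times\C$. The exterior derivative on these products is $\dd=d+dx\wedge\partial/\partial x$.

\section{The submanifold of contact curves}

Writing column vectors as pairs, we define the linear injection
\[
j:\V_3\longrightarrow\V_{1,2},\qquad j(p):=(3p-xp',\ p').
\]
Thus
\begin{equation}\label{values}
j(1)=(3,0),\quad j(x)=(2x,1),\quad j(x^2)=(x^2,2x),\quad j(x^3)=(0,3x^2).
\end{equation}
The product rule gives, for $w=w_0+w_1x+w_2x^2$,
\begin{equation}\label{equiv}
j(w\cdot p)=M(w)\,j(p)+w\cdot j(p),\qquad
M(w):=\begin{pmatrix}-\frac12w_1&w_0\\-w_2&\frac12w_1\end{pmatrix}.
\end{equation}

The next lemma expresses the known fact that the normal bundle of a contact curve is the bundle of 1-jets of $L^*$; see \cite[Theorem 2.3]{Ye} and \cite[Proposition 3.4]{CS}. We give a direct proof.

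\begin{lemma}\label{adapted}
The coframe $\theta$ can be chosen so that its restriction to $\Y$ is $j(\vt)$.
\end{lemma}

\begin{proof}
Restrict $\mu$ to $\Y\times\C$, and let $\kappa$ be a local contact form on $\W$. The vector $T:=\mu_*\partial_x$ is nonzero and $\kappa(T)=0$. Hence $\vt=h\,\mu^*\kappa$ for a nowhere vanishing local function $h$, and
\[
\vt'=\iota_{\partial_x}\dd\vt=h'\,\mu^*\kappa+h\,\mu^*(\iota_Td\kappa).
\]
The covectors $\kappa$ and $\iota_Td\kappa$ annihilate $T$. They are independent, because $d\kappa$ is nondegenerate on $\ker\kappa$. So they form a basis of the conormal space of the curve. It follows that the two components of $j(\vt)$ are the pullbacks of a basis of this space. The same is true of the components of $\theta$, and therefore
\[
\theta=A(t,x)\,j(\vt)\quad\text{on }\Y\times\C,\qquad A(t,x)\in Gl(2,\C).
\]

For fixed $t$, this shows that $A\,j(p)\in\V_{1,2}$ for every $p\in\V_3$. By the first two values in \eqref{values}, $A$ is a polynomial in $x$. By the fourth, its second column is constant, and then by the third so is its first column. Thus $A$ is a holomorphic function of $t\in\Y$ alone. Extend it to $\Z$ and replace $\theta$ by $A^{-1}\theta$.
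\end{proof}

From now on $\theta$ is chosen in this way.

\begin{proposition}\label{restrict}
Let $(\varphi,w)$ be a torsion free $G_{1,2}$-connection on $\Z$. Then there is a 1-form $\tau$ on $\Y$ such that $(\tau,w|_\Y)$ is the torsion free $G_3$-connection of $\Y$. Its curvature $(d\tau,\rho|_\Y)$ satisfies
\begin{equation}\label{gauss}
\Phi|_\Y=d\tau\,I+M(\rho|_\Y).
\end{equation}
\end{proposition}

\begin{proof}
Restrict all forms to $\Y$, and define 1-forms $\tau,\alpha,\beta,\gamma$ by
\[
\varphi=\tau I+M(w)+\begin{pmatrix}0&\alpha\\ \gamma&\beta\end{pmatrix}.
\]
The components of $\theta=j(\vt)$ are
\[
P=3\vt_0+2\vt_1x+\vt_2x^2,\qquad Q=\vt_1+2\vt_2x+3\vt_3x^2 .
\]
By \eqref{equiv}, equation \eqref{first} becomes
\begin{equation}\label{split}
j(\Theta)+(\alpha\wedge Q,\ \gamma\wedge P+\beta\wedge Q)=0,
\end{equation}
with $\Theta$ as in \eqref{torsionY}. The operator $(u,v)\mapsto u'+xv'-2v$ annihilates the image of $j$. Applying it to \eqref{split}, we obtain
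\[
\alpha\wedge Q'+\beta\wedge(xQ'-2Q)+\gamma\wedge(xP'-2P)=0.
\]
The coefficients of $1$ and $x$ in this equation give
\begin{align*}
\alpha\wedge\vt_2-\beta\wedge\vt_1-3\gamma\wedge\vt_0&=0,\\
3\alpha\wedge\vt_3-\beta\wedge\vt_2-\gamma\wedge\vt_1&=0.
\end{align*}
By Cartan's lemma, $\alpha,\beta,\gamma$ lie both in the span of $\vt_0,\vt_1,\vt_2$ and in the span of $\vt_1,\vt_2,\vt_3$. So they lie in the span of $\vt_1,\vt_2$. Now $\vt_0$ occurs only in the term $3\gamma\wedge\vt_0$, and $\vt_3$ only in the term $3\alpha\wedge\vt_3$, whence $\gamma=\alpha=0$. This leaves $\beta\wedge\vt_1=\beta\wedge\vt_2=0$, so $\beta=0$.

It follows from \eqref{split} that $\Theta=0$, so $(\tau,w)$ is the connection of Proposition \ref{bryant}. Moreover $\varphi=\tau I+M(w)$. By \eqref{equiv}, this says that the constant map $j$ intertwines the two connection forms. It therefore intertwines their curvatures:
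\[
\Phi\,j(p)+\rho\cdot j(p)=j(d\tau\,p+\rho\cdot p)=\big(d\tau\,I+M(\rho)\big)j(p)+\rho\cdot j(p)
\]
for all $p\in\V_3$. The values of the $j(p)$ at $x=0$ span $\C^2$, and \eqref{gauss} follows.
\end{proof}

We turn to the flat case of Bryant's reconstruction of $\W$ from $\Y$ \cite{Br}. Let $\W_0$ be the total space of $\OO(2)\oplus\OO(2)$.

\begin{proposition}\label{flat}
If the $G_3$-connection on $\Y$ is flat, then there is a biholomorphism of a neighborhood of $C$ in $\W$ onto an open subset of $\W_0$ which takes $C$ to the zero section.
\end{proposition}

\begin{proof}
Choose $\mu:\Y\times\PP\to\W$ and the isomorphisms with $\OO(3)$ so that the coframe $\vt$ is parallel. Since there is no torsion, $d\vt=0$. Thus $\vt=dp$ for a map $p:\Y\to\V_3$ which vanishes at the point $t_0$ corresponding to $C$. Define $\nu:\Y\times\PP\to\W_0$ by evaluating the section $j(p(t))$. On $\Y\times\C$ this means
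\[
\nu=(x,\ 3p-xp',\ p').
\]
So $\nu$ is a submersion there, and $\ker\nu_*$ is given by $dx=\vt=\vt'=0$. On the other hand, with $\vt=h\,\mu^*\kappa$ as before,
\[
h^2\,\mu^*(\kappa\wedge d\kappa)=\vt\wedge\dd\vt=\vt\wedge dx\wedge\vt'\neq0 .
\]
Hence $\mu$ is a submersion with the same kernel. This also holds at $x=\infty$. Indeed, in terms of $\tilde x=1/x$ and $\tilde p=x^{-3}p$, the fiber coordinates of $\nu$ are
\[
x^{-2}j(p)=\big(\partial_{\tilde x}\tilde p,\ 3\tilde p-\tilde x\,\partial_{\tilde x}\tilde p\big),
\]
so the same computation applies.

Consequently, at each point of $\{t_0\}\times\PP$ there is a unique germ of a biholomorphism $\Psi$ from $\W$ to $\W_0$ with $\Psi\circ\mu=\nu$. These germs are unique and $\mu$ imbeds $\{t_0\}\times\PP$ as the compact curve $C$, so they patch to a local biholomorphism on a neighborhood of $C$. It maps $C$ bijectively onto the zero section, and hence it is injective on a smaller neighborhood.
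\end{proof}

\section{Curvature of torsion free $G_{1,2}$-connections}

Throughout this section, $(\varphi,w)$ is a torsion free $G_{1,2}$-connection on the moduli space $\Z$, and its curvature $(\Phi,\rho)$ is evaluated at a fixed point $t$. The contact structure plays no role here.

The first lemma is the integrability condition used in the proof of \cite[Proposition 5.1]{CS}, where it is reached through special connections. We read it off from \eqref{first}.

\begin{lemma}\label{zero}
If $X,Y\in\V_{1,2}$ both vanish at $a\in\C$, then so does $\rho(X,Y)$.
\end{lemma}

\begin{proof}
On $\Z\times\C$, put $\eta:=dx-w$. Equation \eqref{first} and the definition of $\rho$ take the form
\begin{equation}\label{total}
\dd\theta=\eta\wedge\theta'+(w'I-\varphi)\wedge\theta,\qquad
\dd\eta=-\rho-\eta\wedge w' .
\end{equation}
The map $\mu$ is a submersion, because $N_t$ is generated by its sections. Let $F\subseteq\Z\times\C$ be its fiber through $(t,a)$. By the definition of $\theta$, the tangent space of $F$ at $(t,a)$ projects isomorphically onto $\{X\in\V_{1,2}\mid X(a)=0\}$, and likewise at the other points of $F$. Thus $\theta$ vanishes on $F$, while the two components of $\theta'$ remain pointwise independent.

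The first equation in \eqref{total} now gives $\eta\wedge\theta'=0$ on $F$. So $\eta|_F$ is a multiple of each of two independent forms, that is, $\eta|_F=0$. The second equation then gives $\rho|_F=0$, which is the assertion.
\end{proof}

\begin{lemma}\label{double}
If $X\in\V_{1,2}$ vanishes to second order at $a\in\C$ and $Y\in\V_{1,2}$ vanishes at $a$, then $\Phi(X,Y)=0$.
\end{lemma}

\begin{proof}
We use only Lemma \ref{zero} and \eqref{bianchi}. Both are invariant under translations of $x$, so we may assume that $a=0$ and $X=ex^2$. Here and below, $e,f,g\in\C^2$ are constant vectors. Let
\[
b(e,f):=\rho_0(ex^2,f).
\]

Let $\ell\in\C^2\otimes\V_1$. By Lemma \ref{zero}, for every $s\in\C$,
\begin{equation}\label{moving}
(\rho_0+s\rho_1+s^2\rho_2)\big(ex(x-s),\ (x-s)\ell\big)=0 .
\end{equation}
The same lemma says that $\rho_0$ is zero on any two polynomials which vanish at $0$. The coefficient of $s$ in \eqref{moving} therefore yields
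\begin{equation}\label{rho1}
\rho_1(ex^2,x\ell)=\rho_0(ex^2,\ell)=b(e,\ell(0)).
\end{equation}
For $\ell=fx$, the coefficient of $s^2$ yields
\begin{equation}\label{rho2}
\rho_2(ex^2,fx^2)=\rho_1(ex^2,fx)+\rho_1(ex,fx^2)=b(e,f)-b(f,e).
\end{equation}

Next apply \eqref{bianchi} to the triple $(ex^2,fx^2,e)$. Half the coefficient of $x$ is
\[
-\rho_2(ex^2,fx^2)\,e+b(f,e)\,e-b(e,e)\,f=0 .
\]
By \eqref{rho2}, this reads
\[
\big(2b(f,e)-b(e,f)\big)\,e=b(e,e)\,f .
\]
Taking $e$ and $f$ independent shows that $b(e,e)=0$. So $b$ is skew-symmetric, and the equation reduces to $3b(f,e)\,e=0$. Hence $b=0$.

Finally, write $Y=x\ell$ and apply \eqref{bianchi} to the triple $(ex^2,x\ell,g)$. At $x=0$ we get
\[
\Phi(X,Y)\,g=\rho_1(ex^2,x\ell)\,g+b(e,g)\,\ell(0).
\]
The right hand side vanishes by \eqref{rho1}, since $b=0$.
\end{proof}

\section{Summary}

It remains to combine \S\S2 and 3.

\begin{proof}[Proof of Theorem \ref{main}]
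$(1)\Rightarrow(2)$. Let $(\varphi,w)$ be a torsion free $G_{1,2}$-connection on $\Z$. By Proposition \ref{restrict}, the curvature of $\Y$ is $R=(d\tau,\rho|_\Y)$. Fix a point of $\Y$, and identify its tangent space with $\V_3$ by means of $\vt$.

For $a\in\C$, let $p=(x-a)^3$ and $q=(x-a)^2$. Then $j(p)$ vanishes to second order at $a$ and $j(q)$ vanishes at $a$. So Lemma \ref{double} and \eqref{gauss} show that $d\tau\,I+M(\rho|_\Y)$ is zero on $(p,q)$. Since $M$ is injective and takes trace free values, $R(p,q)=0$. Now, in $\Lambda^2\V_3$,
\[
p\wedge q=x^3\wedge x^2-2a\,x^3\wedge x+a^2(x^3\wedge1+3\,x^2\wedge x)-2a^3\,x^2\wedge1+a^4\,x\wedge1 .
\]
As $a$ is arbitrary, $R$ vanishes on all five coefficients. They are independent in the six dimensional space $\Lambda^2\V_3$, and they span the hyperplane annihilated by
\[
\sigma:=3\,\vt_0\wedge\vt_3-\vt_1\wedge\vt_2 .
\]
Thus $R=\sigma B$ for a single endomorphism $B$ of $\V_3$. The first Bianchi identity on $\Y$ reads $\sigma\wedge B\vt=0$. But $\sigma$ has rank four, so its product with a nonzero 1-form is nonzero. Therefore $B=0$, and $\Y$ is flat.

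$(2)\Rightarrow(3)$. This is Proposition \ref{flat}.

$(3)\Rightarrow(4)$. We may assume that $C$ is the zero section of $\W_0$. The sections $X\in\V_{1,2}$ form a family of curves whose Kodaira map is the identity, so they identify $\Z$ with a neighborhood of $0$ in $\V_{1,2}$. Take $\mu(X,x)=(x,X(x))$, and identify the normal bundles with $\OO(2)\oplus\OO(2)$ along the fibers of $\W_0$. Then $\theta=dX$, and the connection $(\varphi,w)=(0,0)$ has neither torsion nor curvature.

$(4)\Rightarrow(1)$. This is trivial.
\end{proof}

\begin{remark}
Working with germs does not weaken the equivalence of (1) and (2). The intrinsic torsion of $\Z$, which is the obstruction to the local existence of a torsion free connection, is a holomorphic section of a vector bundle. So is the curvature of $\Y$. By the identity theorem, the equivalence holds for any connected representatives of $\Z$ and $\Y$ on which the two structures are defined.
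\end{remark}

\begin{thebibliography}{CMS}

\bibitem[Ber]{Ber} M. Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France \textbf{83} (1955), 279--330.

\bibitem[Br]{Br} R. L. Bryant, \emph{Two exotic holonomies in dimension four, path geometries, and twistor theory}, Complex Geometry and Lie Theory (Sundance, 1989), Proc. Sympos. Pure Math. \textbf{53}, Amer. Math. Soc., 1991, 33--88.

\bibitem[CaS]{CaS} M. Cahen and L. J. Schwachh\"ofer, \emph{Special symplectic connections}, J. Differential Geom. \textbf{83} (2009), 229--271; arXiv:math/0402221.

\bibitem[CMS]{CMS} Q.-S. Chi, S. A. Merkulov and L. J. Schwachh\"ofer, \emph{On the incompleteness of Berger's list of holonomy representations}, arXiv:dg-ga/9508014.

\bibitem[CS]{CS} Q.-S. Chi and L. J. Schwachh\"ofer, \emph{Exotic holonomy on moduli spaces of rational curves}, arXiv:dg-ga/9501001.

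\bibitem[K]{K} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. \textbf{75} (1962), 146--162.

\bibitem[Ye]{Ye} Y.-G. Ye, \emph{Complex contact threefolds and their contact curves}, arXiv:alg-geom/9202003.

\end{thebibliography}

\end{document}
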